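\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\re}{\mathbb R}
\newcommand{\co}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Poles of the Gutzwiller--Voros Zeta Function for Convex Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Gutzwiller--Voros zeta function of the symmetric three disc scatterer is not entire when the discs are small, nor for any admissible radius outside of a discrete set. More precisely, the Dirichlet zeta function has a simple real pole on the boundary of its half plane of holomorphy, at a point given by a topological pressure. This confirms a prediction made on numerical grounds by Eckhardt and Russberg in 1993. We also confirm the mechanism they proposed: the dynamical zeta functions have double poles, which are only partly cancelled by simple zeros. The same conclusions hold for generic configurations of three or more discs, and for a dense set of convex planar obstacles satisfying the no-eclipse condition. As an application, we find the exact half plane of convergence of the cycle expansion.
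\end{abstract}
\maketitle

\section{Introduction}
Let $K_1,\dots,K_N\subset\re^2$, $N\geq3$, be compact convex sets with smooth boundaries of positive curvature which satisfy Ikawa's no-eclipse condition
\begin{equation}\label{eqn:eclipse}
K_k\cap\operatorname{conv}(K_i\cup K_j)=\emptyset,\qquad k\neq i,j.
\end{equation}
Since the work of Gaspard--Rice \cite{GR} and Cvitanovi\'c--Eckhardt \cite{CE}, the standard numerical approximation to the scattering resonances of such obstacles has been by the zeros of the semiclassical, or Gutzwiller--Voros, zeta function \cite{Vo}. The main test case is that of three equal discs centered at the vertices of an equilateral triangle. For example, the evidence for the fractal Weyl law in \cite{LSZ} was obtained in this way.

The Gutzwiller--Voros zeta function plays the role of a spectral determinant. On a compact hyperbolic surface it is Selberg's zeta function, which is entire. However, Eckhardt--Russberg \cite{ER} found numerically that for three discs it has poles. They observed that each factor in its expression as a product of dynamical zeta functions appears to have \emph{double} poles at the leading zeros of the next factor. Since those zeros are simple, a pole survives. This obstruction motivated the alternative determinants of Cvitanovi\'c--Rosenqvist--Vattay--Rugh \cite{CRVR} and Cvitanovi\'c--Vattay \cite{CV}.

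On the rigorous side, meromorphic continuation results are due to Rugh \cite{Ru} and Fried \cite{Fr} for analytic hyperbolic systems, to Faure--Tsujii \cite{FT} for contact Anosov flows, and to Chaubet--Petkov \cite{CP} for smooth obstacles. Ikawa \cite{Ik2} for small balls, and Chaubet--Petkov for analytic obstacles, show that the logarithmic derivative of the Dirichlet zeta function is not entire. Such a statement allows all of the singularities to come from zeros. To our knowledge, there has been no proof that a pole occurs for any obstacle. In this paper we show that the poles predicted in \cite{ER} exist.

\subsection{Poles for the three disc system}
Let $W_n$ be the set of $w\in\{1,\dots,N\}^{\mathbb Z/n\mathbb Z}$ with $w_i\neq w_{i+1}$ for all $i$. Each $w\in W_n$ is the itinerary of a unique periodic ray with $n$ reflections (see \cite{Ik1,PS}). Denote its length by $\ell_w$ and its linearized Poincar\'e map by $P_w$. The eigenvalues of $P_w$ are $\Lambda_w^{\pm1}$ where, since each reflection reverses orientation,
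$$\Lambda_w=(-1)^n|\Lambda_w|,\qquad |\Lambda_w|>1.$$
For $\beta>0$ and $\Re s$ large or $|z|$ small, define
\begin{align*}
Z(s,z)&:=\exp\Big(-\sum_{n}\frac{z^n}{n}\sum_{w\in W_n}\frac{e^{-s\ell_w}}{|\det(I-P_w)|^{1/2}}\Big),\\
D_\beta(s,z)&:=\exp\Big(-\sum_{n}\frac{z^n}{n}\sum_{w\in W_n}e^{-s\ell_w}|\Lambda_w|^{-\beta}\Big).
\end{align*}
The \emph{Gutzwiller--Voros zeta functions} for the Dirichlet and Neumann problems are
$$Z_{\rm D}(s):=Z(s,-1),\qquad Z_{\rm N}(s):=Z(s,1),$$
and the $D_\beta$ are the (inverse) \emph{dynamical zeta functions}. Since $|\det(I-P_w)|^{1/2}=|\Lambda_w|^{1/2}(1-\Lambda_w^{-1})$, we have
$$Z(s,z)=\prod_{k\geq0}D_{k+1/2}(s,(-1)^kz).$$
For $s\in\re$, define the pressure
$$p_\beta(s):=\lim_{n\to\infty}\frac1n\log\sum_{w\in W_n}e^{-s\ell_w}|\Lambda_w|^{-\beta}$$
and let $s_\beta$ be its unique zero. Then $s_\beta$ is strictly decreasing in $\beta$. The series defining $Z_{\rm D}$ and $Z_{\rm N}$ have abscissa of absolute convergence $s_{1/2}$.

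By the \emph{three disc system} we mean three discs of radius $\e$ centered at the vertices of an equilateral triangle with side $1$. In this case \eqref{eqn:eclipse} reads $0<\e<\sqrt3/4$.

\begin{theorem}\label{thm:main}
There is a set $\mc E\subset(0,\sqrt3/4)$, with no accumulation point in $[0,\sqrt3/4)$, so that the following holds for the three disc system with $\e\notin\mc E$. The function $Z_{\rm D}$ is holomorphic in $\Re s>s_{3/2}$ and has a simple pole at $s=s_{3/2}$. In particular, $Z_{\rm D}$ is not entire.
\end{theorem}

For small discs we also obtain non-real poles, poles for the Neumann problem, and double poles for each of the dynamical zeta functions.

\begin{theorem}\label{thm:small}
Let $\beta\in\{\frac12,1,\frac32,\dots\}$, $k\in\mathbb Z$, and $z=(-1)^{k+1}$. For the three disc system with $\e$ small enough, there is a point
$$s_{\beta,k}=(\beta+1)\log\frac\e2+\log\Big(1+\Big(\frac{\sqrt3}2\Big)^{\beta+1}\Big)+\pi ik+o(1),\qquad\e\to0,$$
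which is a simple zero of $D_{\beta+1}(\cdot,-z)$ and a double pole of $D_\beta(\cdot,z)$. Moreover, $s_{\beta,0}=s_{\beta+1}$, and $s_{1/2,k}$ is a simple pole of $Z_{\rm D}$ if $k$ is even and of $Z_{\rm N}$ if $k$ is odd.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item We do not know whether $\mc E$ is empty, and we have not made the smallness of $\e$ explicit. Thus Theorem \ref{thm:main} does not decide the question for a prescribed radius, such as the value $\e=1/6$ often used in numerical work.
\item It is shown in \cite{CP} that $Z_{\rm D}'/Z_{\rm D}$ has integer residues. By Theorem \ref{thm:main}, these residues can be negative.
\end{itemize}
\end{remark}

\subsection{Poles for general obstacles}
For $m\geq1$, let $\mc O_{N,m}\subset\re^{N(2m+1)}$ be the open set of configurations $K_1,\dots,K_N$ as above whose support functions are trigonometric polynomials of degree at most $m$. Thus $\mc O_{N,1}$ consists of all configurations of $N$ discs satisfying \eqref{eqn:eclipse}, and $\bigcup_m\mc O_{N,m}$ is $C^\infty$ dense among all configurations.

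\begin{theorem}\label{thm:general}
Let $N\geq3$, $m\geq1$, and $\beta\in\{\frac12,1,\frac32,\dots\}$. There is a real analytic function $F_\beta$ on $\mc O_{N,m}$, which does not vanish identically on any connected component, so that the following holds for every configuration in $\mc O_{N,m}$.
\begin{enumerate}
\item $D_\beta(\cdot,-1)$ is holomorphic in $\Re s>s_{\beta+1}$. It has a double pole at $s_{\beta+1}$ if and only if $F_\beta\neq0$.
\item $Z_{\rm D}$ is holomorphic in $\Re s>s_{3/2}$. It has a pole, necessarily simple, at $s_{3/2}$ if and only if $F_{1/2}\neq0$.
\end{enumerate}
In particular, $Z_{\rm D}$ has a pole for an open, dense, full measure subset of $\mc O_{N,m}$.
\end{theorem}

\subsection{Application to cycle expansions}
In computations, one writes $Z(s,z)=\sum_nC_n(s)z^n$ and truncates this series at $z=\pm1$. This is the \emph{cycle expansion} of \cite{CE}. The coefficient $C_n$ involves only rays with at most $n$ reflections.

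\begin{corol}\label{cor:cycle}
For every configuration in $\mc O_{N,m}$, the series $\sum_n|C_n(s)|$ converges when $\Re s>s_{3/2}$. If $Z_{\rm D}$ has a pole at $s_{3/2}$, then for all real $s<s_{3/2}$ outside of a discrete set,
$$\limsup_{n\to\infty}|C_n(s)|^{1/n}=e^{p_{3/2}(s)}>1.$$
\end{corol}

\subsection{Organization of the paper}
In Section \ref{sec:det} we write $Z$ and $D_\beta$ as quotients of entire functions which depend analytically on the obstacles. The problem is then to show that the numerator does not vanish at a given zero of the denominator. We do this for small discs in Section \ref{sec:small}, where we prove Theorem \ref{thm:small}. The remaining results are proved in Section \ref{sec:general}.

\section{Entire determinants}\label{sec:det}
\subsection{Factorization of the zeta functions}
Following Cvitanovi\'c--Vattay \cite{CV}, define
$$G_\beta(s,z):=\exp\Big(-\sum_n\frac{z^n}n\sum_{w\in W_n}\frac{e^{-s\ell_w}|\Lambda_w|^{-\beta}}{(1-\Lambda_w^{-1})^2(1-\Lambda_w^{-2})}\Big).$$
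We apply the identities
$$(1-q)(1-q^2)=1-q-q^2+q^3,\qquad(1-q)^2(1-q^2)=1-2q+2q^3-q^4$$
with $q=\Lambda_w^{-1}=(-1)^n|\Lambda_w|^{-1}$ to obtain
\begin{equation}\label{eqn:factor}
\begin{aligned}
Z(s,z)&=\frac{G_{1/2}(s,z)\,G_{7/2}(s,-z)}{G_{3/2}(s,-z)\,G_{5/2}(s,z)},\\
D_\beta(s,z)&=\frac{G_\beta(s,z)\,G_{\beta+3}(s,-z)^2}{G_{\beta+1}(s,-z)^2\,G_{\beta+4}(s,z)}.
\end{aligned}
\end{equation}

We will use the following standard facts. The numbers $\ell_w$ and $\log|\Lambda_w|$ are Birkhoff sums of positive H\"older functions on the subshift of finite type $w_i\neq w_{i+1}$, which is mixing since $N\geq3$ \cite{Ik1,Mo}. Hence, by the Ruelle--Perron--Frobenius theorem \cite[Chapters 2--5]{PP}, $p_\beta$ is real analytic with $p_\beta'<0$ and $p_{\beta+1}<p_\beta$. Moreover, near each point $(s,e^{-p_\beta(s)})$ with $s$ real, $D_\beta$ is the product of $1-ze^{p_\beta(s)}$ and a nonvanishing holomorphic function.

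The series for $\log(G_\beta/D_\beta)$ converges when $|z|<e^{-p_{\beta+1}(\Re s)}$. Therefore,
\begin{equation}\label{eqn:RPF}
\begin{gathered}
G_\beta(s,z)\neq0\quad\text{for }|z|<e^{-p_\beta(\Re s)},\qquad G_\beta(s,e^{-p_\beta(s)})=0\quad\text{for }s\in\re,\\
s_\beta\text{ is a simple zero of }G_\beta(\cdot,1).
\end{gathered}
\end{equation}
In particular, $s_\beta$ is the largest real zero of $G_\beta(\cdot,1)$.

\subsection{Small obstacles}\label{sec:matrix}
We now write $G_\beta$ as the determinant of an explicit infinite matrix when the obstacles are small. The construction combines two known ideas: the mixed (``pinning'') coordinates of Rugh \cite{Ru}, and the addition of the wave front curvature as a variable \cite{CV}.

Let $e(\alpha):=(\cos\alpha,\sin\alpha)$ and $e^\perp(\alpha):=e(\alpha+\pi/2)$. Fix points $c_1,\dots,c_N$, no three of which are collinear, and trigonometric polynomials $h_j$ with $h_j+h_j''>0$. Let $K_j$ have support function
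$$\la c_j,e(\theta)\ra+\e_jh_j(\theta),\qquad0<\e_j\ll1.$$
An \emph{edge} is a pair $a=(i,j)$ with $i\neq j$. We write $c_j-c_i=d\,e(\omega)$. To an oriented line through $x$ with direction $e(\alpha)$ close to $e(\omega)$, we assign the coordinates
$$u:=\la c_i-x,e^\perp(\alpha)\ra,\qquad v:=\la x-c_j,e^\perp(\alpha)\ra.$$
Then
\begin{equation}\label{eqn:alpha}
\alpha=\omega+\arcsin\frac{u+v}{d}.
\end{equation}
To an infinitesimal wave front along this line with focus $x_0$, we assign the coordinate $\mu:=\la c_i-x_0,e(\alpha)\ra$.

Suppose that the edge $a'=(j,k)$ follows $a=(i,j)$, where $k=i$ is allowed. We use primes for the quantities attached to $a'$, and write $\e=\e_j$, $h=h_j$. Since no three of the centers are collinear, we may take $0<\omega'-\omega<2\pi$. Put
$$\psi:=\alpha'-\alpha,\qquad\theta:=\frac{\alpha+\alpha'+\pi}2,\qquad\xi:=h(\theta)e(\theta)+h'(\theta)e^\perp(\theta).$$
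Since $e(\alpha')-e(\alpha)=2\sin(\psi/2)e(\theta)$, a ray is reflected by $K_j$ from the direction $e(\alpha)$ to the direction $e(\alpha')$ at the point $c_j+\e\xi$. Hence the law of reflection reads
$$u'=-\e\la\xi,e^\perp(\alpha')\ra,\qquad v=\e\la\xi,e^\perp(\alpha)\ra.$$
By \eqref{eqn:alpha} and the implicit function theorem, these equations can be solved as
\begin{equation}\label{eqn:XY}
u'=\e X(u,v',\e),\qquad v=\e Y(u,v',\e)
\end{equation}
with $X,Y$ holomorphic near $0\in\co^3$. Let
$$b:=\tfrac12(h+h'')(\theta)\sin(\psi/2).$$
Using $d\xi/d\theta=(h+h'')e^\perp(\theta)$, we find
\begin{equation}\label{eqn:dY}
\partial_{v'}Y|_{\e=0}=-b\,(d'^2-v'^2)^{-1/2}.
\end{equation}

The radius of the wave front just before the reflection is
$$r=\mu+d\cos(\alpha-\omega)+\e\la\xi,e(\alpha)\ra.$$
The cosine of the angle of incidence is $\sin(\psi/2)$. So by the mirror equation, the radius $r'$ just after the reflection satisfies $1/r'=1/r+1/(\e b)$. Thus
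\begin{equation}\label{eqn:M}
\begin{gathered}
\lambda:=\frac r{r'}=\frac{r+\e b}{\e b},\qquad\mu'=r'-\e\la\xi,e(\alpha')\ra=:\e M(u,v',\mu,\e),\\
\partial\mu'/\partial\mu=\lambda^{-2},
\end{gathered}
\end{equation}
with $M$ holomorphic near $0\in\co^4$. Finally, define
\begin{align*}
L&:=d\cos(\alpha-\omega)+\e\la\xi,e(\alpha)-e(\alpha')\ra,\\
\Phi&:=-\partial_{v'}Y\,\Big(\frac{b}{r+\e b}\Big)^{\beta-1}\Big(\frac{d'+\e M}{d+\mu}\Big)^{1-\beta}.
\end{align*}
These are holomorphic functions of $(u,v',\mu,\e)$ near $0$, since both expressions in parentheses are positive at $0$.

Consider the periodic ray with itinerary $w$, together with its unstable wave front. Taking sums and products over the reflections, we have $\sum L=\ell_w$ and $\prod\lambda=|\Lambda_w|$. The last factor in $\Phi$ telescopes, so
\begin{equation}\label{eqn:weight}
\prod\e^\beta e^{-sL}\Phi=e^{-s\ell_w}|\Lambda_w|^{-\beta}\prod\Big(-\lambda\frac{\partial v}{\partial v'}\Big).
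\end{equation}

Let $[\cdot]f$ denote the coefficient of a monomial in the Taylor series of $f$ in $(u,v',\mu)$. We define a matrix $T=T_\beta(s)$, indexed by pairs $(a,\iota)$ with $a$ an edge and $\iota\in\mathbb N_0^3$, by
\begin{equation}\label{eqn:T}
T_{a\iota,a'\iota'}:=\e^\beta\,[u^{\iota_1}v'^{\,\iota_2'}\mu^{\iota_3}]\;e^{-sL}\,\Phi\,(\e X)^{\iota_1'}(\e Y)^{\iota_2}(\e M)^{\iota_3'}
\end{equation}
if $a'$ follows $a$, and by $0$ otherwise.

Choose $\eta>0$ so that all of the functions above are holomorphic and bounded near $\{|u|,|v'|,|\mu|,|\e|\leq\eta\}$. Take the $\e_j$ so small that $|\e X|,|\e Y|,|\e M|\leq\eta/4$ there. Conjugate $T$ by the diagonal matrix $(\eta/2)^{\iota_1-\iota_2+\iota_3}$. By Cauchy's estimates, the entries are then bounded by
\begin{equation}\label{eqn:summable}
C\e^\beta e^{C|s|}\,2^{-|\iota|-|\iota'|}.
\end{equation}
The conjugated matrix is therefore of trace class, and we use it to define traces and determinants. In particular,
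\begin{equation}\label{eqn:minors}
\det(I-zT)=\sum_{\mc I}(-z)^{\#\mc I}\det T_{\mc I}
\end{equation}
is entire in $(s,z)$. Here $\mc I$ runs over the finite sets of indices, and the principal minors $\det T_{\mc I}$ are unchanged by diagonal conjugation. All constants are locally uniform in the coefficients of the $h_j$.

\begin{lemma}\label{lem:trace}
For $\e_j$ small enough, $G_\beta(s,z)=\det(I-zT_\beta(s))$.
\end{lemma}
\begin{proof}
We use the multivariate Lagrange formula \cite{Go}, in the following form. Let $\varphi$ and $\Psi$ be holomorphic near a closed polydisc centered at $0\in\co^k$, and suppose that $\Psi$ maps the polydisc into its interior. Then $\Psi$ has a unique fixed point $y_*$ there, and
$$\sum_{\gamma\in\mathbb N_0^k}[y^\gamma]\,\varphi\Psi^\gamma=\frac1{(2\pi i)^k}\oint\frac{\varphi(y)\,dy}{\prod_i(y_i-\Psi_i(y))}=\frac{\varphi(y_*)}{\det(I-\Psi'(y_*))}.$$

Fix $w\in W_n$ and attach variables $(u_i,v_i,\mu_i)$ to the edge $(w_i,w_{i+1})$. Let $\Psi$ be the map whose $u_{i+1}$, $v_i$, and $\mu_{i+1}$ components are $\e X$, $\e Y$, and $\e M$ evaluated at $(u_i,v_{i+1},\mu_i)$. Let $\varphi=\prod\e^\beta e^{-sL}\Phi$. Different reflections involve disjoint sets of variables. So the contribution of $w$ to $\tr T^n$ is $\sum_\gamma[y^\gamma]\varphi\Psi^\gamma$. By \eqref{eqn:XY} and \eqref{eqn:M}, the fixed point of $\Psi$ is the periodic ray together with its unstable front, whose coordinates are $O(\max_j\e_j)$.

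Since $X$ and $Y$ do not depend on $\mu$, the matrix $I-\Psi'$ is block triangular. By \eqref{eqn:M}, the $\mu$ block has determinant $1-\Lambda_w^{-2}$. Let $\Delta$ be the determinant of the $(u,v)$ block and put $\chi_i:=\partial v_i/\partial v_{i+1}$. The two rows belonging to one reflection have the form
$$\begin{pmatrix}1&*\\0&-\chi_i\end{pmatrix}\left(\begin{pmatrix}\delta u_{i+1}\\ \delta v_{i+1}\end{pmatrix}-P_i\begin{pmatrix}\delta u_i\\ \delta v_i\end{pmatrix}\right),$$
where $P_i$ is the differential of the reflection acting on oriented lines. The ordered product of the $P_i$ is conjugate to $P_w$. Hence $\Delta=\pm\det(I-P_w)\prod\chi_i$, with a sign depending only on $n$.

To find the sign, observe that if $P_i=\operatorname{diag}(\chi_i',\chi_i^{-1})$ and $*=0$, then $\Delta=(1-\prod\chi_i')(1-\prod\chi_i)$. So the sign is negative, and
$$\Delta=\Lambda_w(1-\Lambda_w^{-1})^2\prod\chi_i=(1-\Lambda_w^{-1})^2\prod(-\lambda_i\chi_i).$$
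Together with \eqref{eqn:weight}, this gives
$$\tr T^n=\sum_{w\in W_n}\frac{e^{-s\ell_w}|\Lambda_w|^{-\beta}}{(1-\Lambda_w^{-1})^2(1-\Lambda_w^{-2})},$$
which proves the lemma.
\end{proof}

\subsection{Continuation in the obstacles}
Next, we remove the smallness assumption. Plurisubharmonicity in a parameter was used in the study of resonances by Christiansen \cite{Ch}. Here we apply it, as in Hartogs' theorem, to the Taylor coefficients of $G_\beta$. We denote points of $\mc O_{N,m}$ by $o$.

\begin{lemma}\label{lem:complex}
Each $o_0\in\mc O_{N,m}$ is the center of a complex ball to which all of the functions $\ell_w$ and $\log|\Lambda_w|$ extend holomorphically. For some $c,C>0$, the extensions satisfy
$$|\ell_w|+\big|\log|\Lambda_w|\big|\leq Cn,\qquad\Re\log|\Lambda_w|\geq cn,\qquad w\in W_n.$$
\end{lemma}
\begin{proof}
Parametrize the reflection points by their normal angles $\theta_i$. The periodic ray is a critical point of the total length, which is a sum of analytic functions of $(\theta_i,\theta_{i+1},o)$ taken from a finite family. Let $l_i$ be the lengths of the segments, $\rho_i$ the radii of curvature of the boundary, and $\phi_i$ the angles of incidence. By \eqref{eqn:eclipse}, $\cos\phi_i\geq c$. In the variables $y_i=\rho_i\cos\phi_i\,\delta\theta_i$, the Hessian of the length is
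$$\sum_i\frac{(y_i+y_{i+1})^2}{l_i}+\frac{2y_i^2}{\rho_i\cos\phi_i}.$$
Its matrix is strictly diagonally dominant, uniformly in $w$, so its inverse is uniformly bounded on $\ell^\infty$. By the implicit function theorem in $\ell^\infty$, the $\theta_i$ extend holomorphically to a ball independent of $w$, with $|\theta_i(o)-\theta_i(o_0)|\leq C|o-o_0|$. This gives the claim for $\ell_w$.

The radii of the unstable front just after the reflections form the periodic solution of
$$r_{i+1}=\Big(\frac2{\rho_{i+1}\cos\phi_{i+1}}+\frac1{r_i+l_i}\Big)^{-1}.$$
If the ball is small, then each of the maps $r_i\mapsto r_{i+1}$ sends the sector $|\arg r|<\pi/4$ into a fixed compact subset of that sector. So the periodic solution in the sector is unique and holomorphic in $o$, and $c\leq\Re(l_i/r_i)\leq|l_i/r_i|\leq C$. Since $\log|\Lambda_w|=\sum_i\log(1+l_i/r_i)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:entire}
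There is a complex neighborhood $U$ of $\mc O_{N,m}$ so that $G_\beta(s,z;o)$ extends holomorphically to $\co^2\times U$. Moreover, $s_\beta$ is real analytic on $\mc O_{N,m}$.
\end{lemma}
\begin{proof}
We work on one component of $\mc O_{N,m}$ and let $U$ be the union of the balls from Lemma \ref{lem:complex}. Then $U$ is connected. The extensions agree on the intersection of two balls, since it is convex and contains an open set of real points. Write $G_\beta=\sum_ng_n(s,o)z^n$. By Lemma \ref{lem:complex}, the $g_n$ are holomorphic on $\co\times U$ and $|g_n|\leq C^{n}$ for $n\geq1$, locally uniformly. Hence the functions $\frac1n\log|g_n|$ are plurisubharmonic and locally uniformly bounded above.

Shrinking each obstacle towards one of its interior points preserves \eqref{eqn:eclipse}. So the component contains a real cube on which Lemma \ref{lem:trace} applies with uniform constants. Thus $\frac1n\log|g_n|\to-\infty$ uniformly for $|s|\leq1$ and $o$ in this cube. By the two constants theorem, applied in one variable at a time, the same is true on an open subset of $\co\times U$.

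Now, a sequence of subharmonic functions which is locally uniformly bounded above on a connected open set either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. We have just excluded the second case. So $|g_n|^{1/n}\to0$ locally uniformly on $\co\times U$, which is the first claim.

By Lemma \ref{lem:complex} and Cauchy's estimates, $\ell_w/n$ and $\log|\Lambda_w|/n$ are equicontinuous in $o$. Hence $s_\beta$ is continuous. It is a simple zero of $G_\beta(\cdot,1;o)$ by \eqref{eqn:RPF}, and is therefore analytic.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}
For the three disc system, we have $d=1$, $h_j=1$, and $\e_j=\e$. The limit $\e\to0$ was used by Ikawa \cite{Ik2} to produce singularities near the abscissa of absolute convergence, where only the indices $\iota=0$ matter. Our poles lie further to the left, at a distance of order $\log(1/\e)$. There, the indices with $|\iota|=1$ also contribute at leading order.

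We identify $\co^6$ with the functions on edges, and define two involutions of the edges by
$$J(i,j):=(j,i),\qquad S(i,j):=(k,j),\qquad\{i,j,k\}=\{1,2,3\}.$$
They generate the regular representation of the symmetric group on three letters. Put
$$\kappa:=\frac{\sqrt3}2,\qquad\gamma:=\kappa^\beta,\qquad\nu:=1+\kappa\gamma,$$
and define
$$A:=I+\frac\gamma{\kappa^2}S,\qquad B:=I+\kappa\gamma S,\qquad H:=\frac{\gamma(\gamma I+S)}{1-\gamma^2}=(\gamma^{-1}S-I)^{-1},$$
$$\mc M:=\begin{pmatrix}B&-\frac\beta4A\\H&B-\frac\beta{\sqrt3}H\end{pmatrix}.$$
We also write $J$ for $\operatorname{diag}(J,J)$.

\subsection{The limit of the determinants}
\begin{lemma}\label{lem:limit}
Fix $\beta,C_0>0$. The following hold as $\e\to0$, uniformly for $|s|\leq C_0\log(1/\e)$ and $|\zeta|\leq C_0$.
\begin{enumerate}
\item If $\zeta=ze^{-s}(\e/2)^\beta$, then
$$G_\beta(s,z)=\det(I-\zeta(I+\gamma S)J)+o(1).$$
\item If $\zeta=-ze^{-s}(\e/2)^{\beta+1}$, then
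$$\e^6G_\beta(s,z)=-(1-\gamma^2)^3(2\zeta)^6\det(I-\zeta\mc MJ)+o(1).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugating \eqref{eqn:T} by the diagonal matrix $\e^{\iota_1+\iota_3}$, we may replace $zT$ by the matrix with entries $\tau\e^{|\iota|}V_{a\iota,a'\iota'}$, where $\tau:=ze^{-s}(\e/2)^\beta$ and
$$V_{a\iota,a'\iota'}:=2^\beta\,[u^{\iota_1}v'^{\,\iota_2'}\mu^{\iota_3}]\;e^{-s(L-1)}\Phi X^{\iota_1'}Y^{\iota_2}M^{\iota_3'}.$$

We first reduce to a finite matrix. Let $\delta:=\e^{1/50}$. Since $L|_{\e=0}=\sqrt{1-u^2}$, the factor $e^{-s(L-1)}$ is uniformly bounded for $|u|,|v'|,|\mu|\leq\delta$. Hence
$$|V_{a\iota,a'\iota'}|\leq C\delta^{-|\iota|-|\iota'|}.$$
After a further conjugation, which multiplies the entries by $(\delta/2)^{|\iota'|-|\iota|}$, the row $(a,\iota)$ has $\ell^1$ norm at most
$$R_\iota:=C|\tau|(2\e\delta^{-2})^{|\iota|}.$$
Each term in \eqref{eqn:minors} is bounded by the product of the $R_\iota$ over the indices in $\mc I$.

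In case (1), $\tau=\zeta$ is bounded. So the sets $\mc I$ containing an index with $\iota\neq0$ contribute $O(\e\delta^{-2})$.

In case (2), $\tau=-2\zeta/\e$. There are $6$ indices with $\iota=0$, for which $R_\iota=O(\e^{-1})$, and $18$ with $|\iota|=1$, for which $R_\iota=O(\delta^{-2})$. The sum of the remaining $R_\iota$ is $O(\e\delta^{-4})$. Therefore,
\begin{equation}\label{eqn:finite}
\e^6G_\beta(s,z)=\sum_{\mc I}(2\zeta)^{\#\mc I}\det V_{\mc I}+O(\e\delta^{-40}),
\end{equation}
where $\mc I$ now runs over the sets which contain every index with $\iota=0$ and no index with $|\iota|\geq2$. The error is $O(\e^{1/5})$.

Next, we compute the limit of $V_{a\iota,a'\iota'}$ for $|\iota|,|\iota'|\leq1$. These are Taylor coefficients of degree at most one in each variable, so we may work modulo $u^2$ and $v'^2$. Then $L-1$ is $\e$ times a holomorphic function. Since $\e s\to0$, we may drop the factor $e^{-s(L-1)}$ and set $\e=0$. Put
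$$t:=\psi-\pi,\qquad f(t):=\cos^\beta(t/2),\qquad g(t):=\sin(t/2).$$
At $\e=0$ we have $\xi=e(\theta)$, $b=\frac12\cos(t/2)$, and $r=\mu+\sqrt{1-u^2}$. So by \eqref{eqn:alpha} and \eqref{eqn:dY}, modulo $u^2$ and $v'^2$,
$$t=t_0+v'-u,\qquad2^\beta\Phi=f(t),\qquad X=g(t),\qquad Y=-g(t).$$
Here $t_0=0$ if $a'=Ja$ and $t_0=\pm\pi/3$ otherwise. Also, $M|_{\e=0}=b-\la\xi,e(\alpha')\ra$ does not depend on $\mu$. So the rows with $\iota=(0,0,1)$ tend to zero, and these indices can be omitted from \eqref{eqn:finite}. On the indices $\iota,\iota'=(0,0,0),(1,0,0),(0,1,0)$, the limit of $V$ is
\begin{equation}\label{eqn:three}
\begin{pmatrix}f&fg&f'\\-f'&-(fg)'&-f''\\-fg&-fg^2&-(fg)'\end{pmatrix}(t_0).
\end{equation}

Write the limit of $V$ as $\widehat VJ$, so that the columns of $\widehat V$ are indexed by $Ja'$. Then $\widehat V$ only connects edges which end at the same disc. The angle $t_0$ is the oriented angle between the reverses of these two edges, and so it is antisymmetric. Thus an even function $\varphi$ in \eqref{eqn:three} gives the block $\varphi(0)I+\varphi(\pi/3)S$ and an odd function gives $\varphi(\pi/3)E$, where $E^2=-I$ and $ES=-SE$. With $p:=\beta/(2\sqrt3)$ and $q:=1/2$, the blocks are
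\begin{gather*}
f\mapsto I+\gamma S,\qquad f'\mapsto-p\gamma E,\qquad fg\mapsto q\gamma E,\\
(fg)'\mapsto\tfrac12B-pq\gamma S,\qquad f''\mapsto-\tfrac\beta4A+p^2\gamma S,\qquad fg^2\mapsto q^2\gamma S.
\end{gather*}
The first of these proves (1).

For (2), observe that
$$\gamma S-\gamma^2E(I+\gamma S)^{-1}E=\gamma S+\frac{\gamma^2(I+\gamma S)}{1-\gamma^2}=H.$$
Hence the Schur complement of the block $I+\gamma S$ in $\widehat V$ is
$$\mc S=\begin{pmatrix}-\frac12B+pqH&\frac\beta4A-p^2H\\-q^2H&-\frac12B+pqH\end{pmatrix}.$$
The sum in \eqref{eqn:finite} therefore converges to
$$(2\zeta)^6\det((I+\gamma S)J)\det(I+2\zeta\mc SJ),$$
and $\det((I+\gamma S)J)=-(1-\gamma^2)^3$. Finally,
$$\begin{pmatrix}1&p/q\\0&1\end{pmatrix}(-2\mc S)\begin{pmatrix}1&-p/q\\0&1\end{pmatrix}=\begin{pmatrix}B&-\frac\beta2A\\\frac12H&B-\frac\beta{\sqrt3}H\end{pmatrix},$$
and conjugating this by $\operatorname{diag}(1,2)$ gives $\mc M$. Both conjugations commute with $J$, so (2) follows.
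\end{proof}

\subsection{Absence of cancellation}
By Lemma \ref{lem:limit}(1) with $\beta+1$ in place of $\beta$, the limit of the denominator $G_{\beta+1}$ in \eqref{eqn:factor} is $\det(I-\zeta BJ)$. The matrix $BJ$ is nonnegative and irreducible with row sums $\nu$. So this polynomial has a simple zero at $\zeta=1/\nu$. We now show that the limit of the numerator does not vanish there.

\begin{lemma}\label{lem:nonzero}
If $\beta\in\{\frac12,1,\frac32,\dots\}$, then $\det(I-\nu^{-1}\mc MJ)\neq0$.
\end{lemma}
\begin{proof}
Let $Q:=\nu J-B$. We must show that
$$\nu J-\mc M=\begin{pmatrix}Q&\frac\beta4A\\-H&Q+\frac\beta{\sqrt3}H\end{pmatrix}$$
is invertible. Eliminating the first component with the second row, we see that this is equivalent to the invertibility of
$$\Sigma:=Q(\gamma^{-1}S-I)Q+\frac\beta{\sqrt3}Q+\frac\beta4A.$$
It suffices to check this in each irreducible representation of the group generated by $S$ and $J$.

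If $S=J=1$, then $Q=0$ and $\Sigma=\frac\beta4(1+\gamma\kappa^{-2})>0$.

If $S=J=-1$, then $Q=-2$ and
$$\Sigma=-4(1+\gamma^{-1})-\frac{2\beta}{\sqrt3}+\frac\beta4(1-\gamma\kappa^{-2})<0.$$

It remains to consider the two dimensional representation. First let $\beta=1/2$, so that $\gamma=0.93060\ldots$ and $\nu=1.80592\ldots$. We take
$$S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}-\frac12&\kappa\\\kappa&\frac12\end{pmatrix},\qquad Q=\begin{pmatrix}-\frac32\nu&\kappa\nu\\\kappa\nu&\frac32\nu-2\end{pmatrix}.$$
Then, with an error less than $10^{-2}$ in each entry,
$$\Sigma=\begin{pmatrix}-5.03&-2.16\\-2.16&-0.69\end{pmatrix}.$$
So $\det\Sigma\leq5.04\cdot0.70-2.15^2<-1$.

Now let $\beta\geq1$. We choose a basis in which $S$ and $J$ are integer matrices. The entries of $\Sigma$ then lie in the number field $\mathbb Q(\sqrt\kappa)$. Extend the $2$-adic absolute value to this field, and let $\|\cdot\|$ denote the largest absolute value of the entries of a matrix. We have
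$$|\kappa|_2=2,\qquad|\gamma|_2=2^\beta,\qquad|\sqrt3|_2=1,\qquad|\beta|_2\leq2.$$
In this representation $(J-S)^2=3I$, and $Q=\kappa\gamma(J-S)+J-I$. Hence $Q$ is invertible with $\|Q^{-1}\|\leq2^{-\beta-1}$. Also, $\|A\|\leq\max(1,2^{\beta-2})$. Now,
$$Q^{-1}\Sigma Q^{-1}=-I+\gamma^{-1}S+\frac\beta{\sqrt3}Q^{-1}+\frac\beta4Q^{-1}AQ^{-1}.$$
The last three terms have norms at most $2^{-\beta}$, $2^{-\beta}$, and $\max(2^{1-2\beta},2^{-1-\beta})$ respectively. All of these are less than $1$. Since the norm is ultrametric, $\Sigma$ is invertible.
\end{proof}

We now complete the proof of Theorem \ref{thm:small}.
\begin{proof}
Let $z=(-1)^{k+1}$ and
$$s=(\beta+1)\log(\e/2)+\log\nu+\pi ik+\sigma,$$
with $\sigma$ in a small fixed disc about $0$. Then
$$\zeta:=-ze^{-s}(\e/2)^{\beta+1}=e^{-\sigma}/\nu.$$
By Lemma \ref{lem:limit}(1), uniformly in $\sigma$,
$$G_{\beta+1}(s,-z)\to\det(I-\zeta BJ),\qquad G_{\beta+j}(s,\pm1)\to1,\quad j=2,\dots,5.$$
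By Hurwitz's theorem, for small $\e$ the function $G_{\beta+1}(\cdot,-z)$ has exactly one zero, $s_{\beta,k}$, in the disc. It is simple and corresponds to $\sigma=o(1)$. By Lemmas \ref{lem:limit}(2) and \ref{lem:nonzero}, $\e^6G_\beta(s_{\beta,k},z)$ has a nonzero limit. Hence
\begin{equation}\label{eqn:nonvanish}
G_\beta(s_{\beta,k},z)\neq0\quad\text{for small }\e.
\end{equation}
The claims about zeros and poles now follow from \eqref{eqn:factor}.

Finally, let $k=0$. Then $s_{\beta,0}$ is real by uniqueness, so $s_{\beta,0}\leq s_{\beta+1}$ by \eqref{eqn:RPF}. Also, $s_{\beta+1}<0$ for small $\e$, since $|\Lambda_w|\geq(c/\e)^n$. So Lemma \ref{lem:limit}(1) applies to $G_{\beta+1}(s_{\beta+1},1)=0$, with $0<\zeta\leq1/\nu+o(1)$. The only zero of $\det(I-\zeta BJ)$ in $[0,1/\nu]$ is $1/\nu$. Therefore $s_{\beta+1}$ lies in the disc above, and it equals $s_{\beta,0}$.
\end{proof}

\section{Poles for obstacles of arbitrary size}\label{sec:general}
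Define
$$F_\beta(o):=G_\beta(s_{\beta+1}(o),-1;o),\qquad o\in\mc O_{N,m}.$$
By Lemma \ref{lem:entire}, $F_\beta$ is real analytic and all of the factors in \eqref{eqn:factor} are entire. By \eqref{eqn:RPF}, $G_{\beta+1}(\cdot,1)$ has no zeros in $\Re s>s_{\beta+1}$ and has a simple zero at $s_{\beta+1}$. Moreover, for $j\geq2$, $G_{\beta+j}(\cdot,\pm1)$ has no zeros in $\Re s\geq s_{\beta+1}$. Statements (1) and (2) of Theorem \ref{thm:general} therefore follow from \eqref{eqn:factor}.

\subsection{Proof of Theorem \ref{thm:main}}
The three disc systems with $0<\e<\sqrt3/4$ form a line segment in $\mc O_{3,1}$. The restriction of $F_{1/2}$ to this segment is real analytic. By \eqref{eqn:nonvanish} with $k=0$, it is nonzero for all small $\e$. So its zero set, $\mc E$, has no accumulation point in $[0,\sqrt3/4)$. \qed

\subsection{Proof of Theorem \ref{thm:general}}
It remains to find a point with $F_\beta\neq0$ in each component of $\mc O_{N,m}$. Starting from any configuration, shrink each obstacle towards an interior point $c_j$. By \eqref{eqn:eclipse}, no three of the $c_j$ are collinear. Once the obstacles are small, interpolate their support functions linearly to those of small discs centered at the $c_j$. Next, move the centers by a path of orientation preserving affine maps so that $c_1,c_2,c_3$ become the vertices of an equilateral triangle with side $1$. If the radii are small enough, then \eqref{eqn:eclipse} holds throughout. So the component contains all configurations of sufficiently small discs with these centers.

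Give the first three discs a radius $\e$ so small that Lemma \ref{lem:trace} applies and \eqref{eqn:nonvanish} holds with $k=0$. If $N=3$, we are done. Otherwise, give the remaining discs radius $\e'\leq\e$ and let $\e'\to0$. Denote the quantities belonging to the three disc system by $G_\beta^*$ and $s_\beta^*$.

By \eqref{eqn:summable}, the rows of $T$ indexed by edges which end at a disc $j\geq4$ tend to zero in trace norm. The other rows do not depend on $\e'$. In the limit, the columns indexed by edges which start at a disc $j\geq4$ also vanish, and the remaining principal block is the matrix of the three disc system. Hence $G_\beta\to G_\beta^*$ and $G_{\beta+1}\to G_{\beta+1}^*$ locally uniformly.

Adding discs can only increase the pressure, so $s_{\beta+1}\geq s_{\beta+1}^*$. Moreover, $s_{\beta+1}$ is bounded above because $\ell_w\geq cn$. Any limit point of $s_{\beta+1}$ is a real zero of $G^*_{\beta+1}(\cdot,1)$, and so by \eqref{eqn:RPF} it equals $s_{\beta+1}^*$. Therefore,
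$$F_\beta\to G_\beta^*(s_{\beta+1}^*,-1)\neq0,$$
and $F_\beta\neq0$ for small $\e'$. \qed

\subsection{Proof of Corollary \ref{cor:cycle}}
By \eqref{eqn:factor}, \eqref{eqn:RPF}, and Lemma \ref{lem:entire}, $Z(s,\cdot)$ is holomorphic in $|z|<e^{-p_{3/2}(\Re s)}$. This radius is larger than $1$ when $\Re s>s_{3/2}$, which gives the first claim.

For $s$ real, put $z(s):=-e^{-p_{3/2}(s)}$. Then $G_{3/2}(s,-z(s))=0$ and $G_{7/2}(s,-z(s))\neq0$. So $Z(s,\cdot)$ has a pole at $z(s)$ unless $G_{1/2}(s,z(s))=0$. The latter function of $s$ is real analytic and, by assumption, nonzero at $s_{3/2}$. Hence its zeros are discrete. For all other real $s$, the radius of convergence of $\sum_nC_n(s)z^n$ is exactly $e^{-p_{3/2}(s)}$, and this is less than $1$ when $s<s_{3/2}$. \qed

\begin{thebibliography}{99}
\bibitem{CP} Y.~Chaubet and V.~Petkov. Dynamical zeta functions for billiards. arXiv:2201.00683.
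\bibitem{Ch} T.~Christiansen. Several complex variables and the distribution of resonances in potential scattering. \emph{Comm. Math. Phys.}, 259:711--728, 2005.
\bibitem{CE} P.~Cvitanovi\'c and B.~Eckhardt. Periodic-orbit quantization of chaotic systems. \emph{Phys. Rev. Lett.}, 63:823--826, 1989.
\bibitem{CRVR} P.~Cvitanovi\'c, P.~E. Rosenqvist, G.~Vattay, and H.~H. Rugh. A Fredholm determinant for semiclassical quantization. \emph{Chaos}, 3:619--636, 1993.
\bibitem{CV} P.~Cvitanovi\'c and G.~Vattay. Entire Fredholm determinants for evaluation of semiclassical and thermodynamical spectra. \emph{Phys. Rev. Lett.}, 71:4138--4141, 1993.
\bibitem{ER} B.~Eckhardt and G.~Russberg. Resummation of classical and semiclassical periodic-orbit formulas. \emph{Phys. Rev. E}, 47:1578--1588, 1993.
\bibitem{FT} F.~Faure and M.~Tsujii. The semiclassical zeta function for geodesic flows on negatively curved manifolds. \emph{Invent. Math.}, 208:851--998, 2017.
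\bibitem{Fr} D.~Fried. Meromorphic zeta functions for analytic flows. \emph{Comm. Math. Phys.}, 174:161--190, 1995.
\bibitem{GR} P.~Gaspard and S.~A. Rice. Semiclassical quantization of the scattering from a classically chaotic repellor. \emph{J. Chem. Phys.}, 90:2242--2254, 1989.
\bibitem{Go} I.~J. Good. Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Cambridge Philos. Soc.}, 56:367--380, 1960.
\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.
\bibitem{Ik1} M.~Ikawa. Decay of solutions of the wave equation in the exterior of several convex bodies. \emph{Ann. Inst. Fourier}, 38:113--146, 1988.
\bibitem{Ik2} M.~Ikawa. Singular perturbation of symbolic flows and poles of the zeta functions. \emph{Osaka J. Math.}, 27:281--300, 1990.
\bibitem{LSZ} W.~T. Lu, S.~Sridhar, and M.~Zworski. Fractal Weyl laws for chaotic open systems. \emph{Phys. Rev. Lett.}, 91:154101, 2003.
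\bibitem{Mo} T.~Morita. The symbolic representation of billiards without boundary condition. \emph{Trans. Amer. Math. Soc.}, 325:819--828, 1991.
\bibitem{PP} W.~Parry and M.~Pollicott. Zeta functions and the periodic orbit structure of hyperbolic dynamics. \emph{Ast\'erisque}, 187--188, 1990.
\bibitem{PS} V.~Petkov and L.~Stoyanov. \emph{Geometry of the Generalized Geodesic Flow and Inverse Spectral Problems}. Wiley, second edition, 2017.
\bibitem{Ru} H.~H. Rugh. The correlation spectrum for hyperbolic analytic maps. \emph{Nonlinearity}, 5:1237--1263, 1992.
\bibitem{Vo} A.~Voros. Unstable periodic orbits and semiclassical quantisation. \emph{J. Phys. A}, 21:685--692, 1988.
\end{thebibliography}
\end{document}
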